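# Solution for the bipartite Euclidean traveling-salesman problem in one dimension for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the bipartite traveling-salesman problem a tour alternates between $N$ red and $N$ blue points, and an edge of length $z$ costs $z^p$. On an interval the optimal tour is known explicitly for $p\ge1$. We treat every real $p$, on the interval and on the circle. For $p<0$, and for $p\ge 1$ on the circle, the optimum is one of $N+2$ explicit cycles. For $0<p<1$ we prove that the problem splits exactly into independent problems, one for each height of the walk that counts red minus blue points. This splitting holds for every cost obeying the quadrangle inequality. For that class we lower the best known running time from $O(N^6)$ to $O(N^5)$, and to $O(N^3)$ on average for random colours. For uniform random points and $0<p<1$, the optimal tour exceeds twice the optimal assignment by $(\gamma_p+o(1))N^{1-p}$, with a nonrandom $\gamma_p>0$. On the circle with $p=2$, $N$ times this excess becomes uniformly distributed on $[0,1]$.

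## I. Introduction

The traveling-salesman problem (TSP) asks for the cheapest closed route through a set of cities. In its bipartite version the cities have two colours and the route must alternate between them. Such a tour consists of two assignments, so it costs at least twice the optimal assignment. The difficulty is that the two assignments must form a single cycle.

Caracciolo, Di Gioacchino, Gherardi and Malatesta [1] solved the problem on an interval for the cost $z^p$ with $p>1$. The optimum is always the criss-cross cycle, and the assignment bound is saturated for large random instances. Later work computed the average cost for all $p>1$ [2] and extended the saturation to two dimensions [3]. The monopartite problem on the line has been analysed for all exponents [4,5].

Less is known about the bipartite problem outside the setting of [1]. For $0<p<1$ the cost obeys the quadrangle inequality, so the $O(N^6)$ algorithm of García and Tejel [6] applies; this is still the bound quoted in [7]. In the same range Goldman and Trevisan [8] proved limit theorems for the total cost when $p\neq1/2$. They bounded its excess over twice the assignment between $0$ and $1+N^{1-p}$. For $p<0$, and for $p>1$ on the circle, the optimal assignment is known [9,10], but we know of no solution for the tour. This paper covers all these cases.

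In Sect. II we define the model and its representation in terms of heights. In Sect. III we prove the splitting for concave costs and give the explicit optimum in the remaining cases. In Sect. IV we turn the splitting into an algorithm and compute the average excess on the circle for $p=2$. In Sect. V we find the asymptotic excess for $0<p<1$. Section VI contains our conclusions.

## II. The model

We are given $N\ge2$ red and $N$ blue points, all distinct, in the unit interval or on a circle of unit length. An edge costs $w(x,y)=\mathrm{dist}(x,y)^p$, where on the circle the distance is the length of the shorter arc. The case $p=0$ is trivial.

A *matching* always means a perfect matching between red and blue points. Let $E^*$ be the least cost of an alternating Hamiltonian cycle and $A^*$ the least cost of a matching. The *excess* is
$$\Delta_N=E^*-2A^*\ge0 .\tag{1}$$
A bar denotes the average over random instances.

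### A. Representation in terms of arcs and crossings

We join the two ends of the interval. This fixes a cyclic order and does not change the distances. The $2N$ spaces between consecutive points are the *gaps*. On the interval, the one containing the ends is the *outer* gap.

An *arc* is a set of cyclically consecutive points, and it is *proper* if neither it nor its complement is empty. A set is *balanced* if it has as many red as blue points. An edge *leaves* a set if exactly one of its ends is in the set. Two edges *cross* if their four ends are distinct and alternate in the cyclic order. The *exchange* of two red–blue edges $rb$ and $r'b'$ replaces them by $rb'$ and $r'b$.

A symmetric cost obeys the *quadrangle inequality* [11] if, for $x_1,x_2,x_3,x_4$ in cyclic order,
$$w(x_1,x_3)+w(x_2,x_4)\ge\max\{w(x_1,x_2)+w(x_3,x_4),\;w(x_1,x_4)+w(x_2,x_3)\}.\tag{2}$$
Exchanging two crossing edges then never raises the cost. Euclidean distances between the vertices of a convex polygon satisfy (2) strictly. Adding a small multiple of them therefore makes (2) strict for any $w$ that obeys it. We use this perturbation below, and remove it by continuity.

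The next two lemmas are standard.

**Lemma 1.** *If $f$ is concave and increasing, then $w=f(\mathrm{dist})$ obeys (2) on the interval and on the circle. In particular this holds for $f(z)=z^p$ with $0<p\le1$, and for $f(z)=-z^p$ with $p<0$.*

*Proof.* On the interval take $x_1<x_2<x_3<x_4$. The first inequality follows from monotonicity and the second from concavity. On the circle, $u\mapsto f(\min\{u,1-u\})$ is concave on $(0,1)$. This gives the second inequality, and rotating the labels gives the first. ∎

Two disjoint cycles *interleave* if two points of one alternate in the cyclic order with two points of the other. A doubled edge counts as a cycle.

**Lemma 2.** *Assume (2), and let the points be covered by disjoint alternating cycles. Two cycles that interleave can be merged by exchanging two crossing edges. If no two interleave, one of the cycles occupies an arc. Consequently, if every proper arc is left by some edge, exchanges of crossing edges produce a single cycle of no greater cost.*

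*Proof.* If two cycles interleave, some edge of the first has points of the second on both sides. An edge of the second then crosses it, and exchanging edges of different cycles merges the cycles.

If no two interleave, cut the circle at a gap and take a cycle of least span. Any other cycle with a point inside that span would have a smaller span, so the chosen cycle occupies an arc.

For the last claim, no proper arc is a union of the original cycles. Merging can therefore continue until one cycle remains. ∎

### B. Heights and comparison with the assignment problem

Give one gap (the outer one, on the interval) *height* $0$. Going round the circle, let the height rise by one at each red point and fall by one at each blue point. The arc between two gaps is balanced exactly when they have the same height.

Let $m_H$ be the number of gaps of height $H$, and let $V_H$ be the set of their $2m_H$ end points. Every point belongs to two of the sets $V_H$. The gaps of height $H$ cut the circle into $m_H$ *excursions*, each lying above or below $H$. The first and last points of an excursion have opposite colours, and they are its only points in $V_H$.

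More generally, a *block system* is a cyclically ordered set $V$ divided into red–blue pairs of consecutive points, called *blocks*. Its *gaps* are the spaces between consecutive blocks. Thus $V_H$ is a block system with one block for each excursion, and its gaps are the gaps of height $H$. The edges of a matching of $V$ are called *links*. We define:

- $A(V)$, the least cost of a matching of $V$;
- $T(V)$, the least cost of a matching whose links, together with the blocks, form a single cycle. Only the links are paid for.

A matching is *linking* if every arc between two distinct gaps of $V$ is left by a link. A matching that forms a single cycle with the blocks is linking. Conversely, no edge crosses a block, so Lemma 2 turns a linking matching into such a cycle by exchanging links only. Hence, under (2),
$$T(V)=\min\{w(F):F\text{ is a linking matching of }V\}.\tag{3}$$

The assignment problem is known to split by heights [12,13]. If (2) is strict, an optimal matching has no crossings, so the points on either side of each edge are balanced. Each edge therefore stays within one of the sets $L_H$ of points at which the height passes between $H$ and $H+1$. The same argument applies within $V_H=L_{H-1}\cup L_H$. Thus $A^*=\sum_HA(L_H)$ and $A(V_H)=A(L_{H-1})+A(L_H)$, which gives
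$$2A^*=\sum_HA(V_H).\tag{4}$$

## III. Solution in $d=1$ for all instances

### A. Concave costs

Connectedness is a global constraint on a tour. Our main result is that it can nevertheless be imposed at each height separately.

**Proposition III.1.** *For every cost obeying (2), and in particular for $0<p\le1$ on the interval and on the circle,*
$$E^*=\sum_H T(V_H).\tag{5}$$
*If (2) is strict, the union of optimal matchings for the problems $T(V_H)$, chosen independently, is an optimal tour.*

This contains the criss-cross solution of [1], which goes back to the shoelace problem of Halton and Misiurewicz [14,15]. The proof uses (2) only for exchanges of red–blue edges. For a convex increasing cost on the line, these instances of (2) hold if the sorted points are placed in the artificial cyclic order $r_1,\dots,r_N,b_N,\dots,b_1$. Heights $0$ and $N$ then contribute $r_1b_1$ and $r_Nb_N$. Every other height has two blocks, which forces the links $r_Hb_{H+1}$ and $r_{H+1}b_H$. Together these edges form the criss-cross cycle. An example with mixed colours is given in the Appendix.

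The lower bound in (5) rests on the following lemma.

**Lemma 3.** *If (2) is strict, an optimal tour is a disjoint union of linking matchings $F_H$ of the sets $V_H$.*

*Proof.* Orient the tour. Its red-to-blue edges form one matching and its blue-to-red edges form another; call these the two *classes*. Edges of different classes do not cross. Indeed, exchanging $r\to b$ with $b'\to r'$ amounts to reversing the path from $b$ to $b'$. The result is again a tour, and it would be cheaper.

*Step 1: each edge has a height.* Go clockwise from a point $x$. The edge from $x$ to the first tour neighbour met is attached to the gap just after $x$. The other edge at $x$ is attached to the gap just before $x$. In this way every edge receives one gap at each end.

Consider an edge $e=xy$, and let $S$ be the set of points strictly between $x$ and $y$ in the clockwise direction. Let $I(e)$ be the clockwise arc from the gap of $e$ at $x$ to its gap at $y$. It may be empty or contain all points. By construction, $I(e)$ consists of $S$ together with those of $x,y$ whose other tour neighbour lies in $S$.

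No edge of the class opposite to $e$ crosses $e$, so none leaves $I(e)$. Hence $I(e)$ is balanced and the two gaps of $e$ have the same height. We call it the height of $e$.

Let $F_H$ be the set of edges of height $H$. The two edges at any point have the heights of the two adjacent gaps, so $F_H$ is a matching of $V_H$. Consecutive edges of the tour differ in height by one. The class of an edge is therefore determined by the parity of its height.

*Step 2: if $e$ has height $K\ne H$, no edge of $F_H$ leaves $I(e)$.* We have shown this when the classes differ. Suppose that $f\in F_H$ has the same class as $e$ and leaves $I(e)$. The gaps of $f$ differ from those of $e$, because their height differs. One of them thus lies inside $I(e)$ and the other outside.

It follows that $I(e)\cap I(f)$ is an arc bounded by gaps of heights $H$ and $K$. No edge of the opposite class leaves it, so it is balanced. This is a contradiction.

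*Step 3: $F_H$ is linking.* Let $J$ be an arc between two distinct gaps of height $H$, and suppose that no edge of $F_H$ leaves it. Some edge $e$ of the tour leaves $J$, and its height is $K\neq H$. As before, $J\cap I(e)$ is an arc bounded by gaps of heights $H$ and $K$.

By Step 2, no edge of $F_H$ leaves this arc. But it contains an odd number of points of $V_H$: two for each complete excursion, and one from the excursion in which it ends. This is again a contradiction. ∎

*Proof of Proposition III.1.* We may assume that (2) is strict. Lemma 3 and Eq. (3) give $E^*\ge\sum_HT(V_H)$.

Conversely, choose an optimal matching $F_H$ for each $T(V_H)$. Their union, with multiplicities, covers the points by alternating cycles. Suppose that no edge leaves some proper arc. That arc is balanced, so its bounding gaps have a common height $H$. This is impossible because $F_H$ is linking.

Lemma 2 now gives a tour of cost at most $\sum_HT(V_H)$, which proves (5). In the strict case any merging would bring the cost below $E^*$, so the union is already a tour. ∎

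### B. Negative exponents, and convex costs on the circle

Sort the points of each colour and extend them periodically by $r_{i+N}=r_i+1$ and $b_{j+N}=b_j+1$. We call a cost *cyclic Monge* if
$$w(r_i,b_j)=\min_{n\in\mathbb Z}c(i,j+nN)$$
for an array $c$ on $\mathbb Z^2$ such that $c(i+N,j+N)=c(i,j)$, $c(i,j)\to\infty$ as $|i-j|\to\infty$, and
$$D(i,j):=c(i,j+1)+c(i+1,j)-c(i,j)-c(i+1,j+1)\ge0 .\tag{6}$$

Put $S(a)=\sum_{i=1}^Nc(i,i+a)$. Its second difference is $\sum_{i=1}^ND(i,i+a)$, so $S$ is convex. Fix a minimizer $k$ of $S$ and set
$$\alpha=S(k+1)-S(k),\qquad\beta=S(k-1)-S(k),\qquad D_i=D(i,i+k).$$
Then $\alpha+\beta=\sum_{i=1}^ND_i$. We consider $N+2$ tours:

- two *spirals*, in which each $r_i$ is joined to $b_{i+k}$ and $b_{i+k+1}$, or to $b_{i+k}$ and $b_{i+k-1}$;
- for $s=1,\dots,N$, the criss-cross cycle on the lists $r_{s+1},\dots,r_{s+N}$ and $b_{s+k+1},\dots,b_{s+k+N}$.

**Proposition III.2.** *For a cyclic Monge cost, one of these $N+2$ tours is optimal. Moreover $A^*=S(k)$ and*
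$$E^*=2A^*+\min\{\alpha,\ \beta,\ \alpha+\beta-\max_iD_i\}.\tag{7}$$
*This applies to $p\ge1$ on the circle, and to $p<0$ on the interval and on the circle.*

That the optimal assignment is a shift, with a cost convex in the shift, is known [9,10]. The expansion of a Monge array in its mixed differences, used in the next lemma, is also classical [16]. The new statement is the one about tours.

A *lifted matching* is a bijection $\mu$ of $\mathbb Z$ with $\mu(i+N)=\mu(i)+N$. Its cost is $c(\mu)=\sum_{i=1}^Nc(i,\mu(i))$, and its *shift* is the integer $a=N^{-1}\sum_{i=1}^N(\mu(i)-i)$.

**Lemma 4.** *Let $n_s=\#\{i\le s:\mu(i)>s+a\}$. Then*
$$c(\mu)\ge S(a)+\sum_{s=1}^Nn_s\,D(s,s+a).$$
*If $n_s=0$, then $\mu$ maps $(-\infty,s]$ onto $(-\infty,s+a]$.*

*Proof.* Relabel the blue points so that $a=0$, and define
$$G(i,j)=\sum_{i\le s\le t<j}D(s,t)+\sum_{j\le t<s<i}D(s,t).$$
This array is periodic, vanishes on the diagonal, and has the same mixed differences (6) as $c$. Hence $c(i,j)=G(i,j)+u(i)+v(j)$, and periodicity makes $v(j+N)-v(j)$ constant.

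Since the shift is zero, $\sum_{i=1}^Nv(\mu(i))=\sum_{i=1}^Nv(i)$. Thus $c(\mu)=S(0)+\sum_{i=1}^NG(i,\mu(i))$. Keeping only the terms with $s=t$ gives the inequality.

Let $n'_s=\#\{i>s:\mu(i)\le s\}$. Because $\mu$ is a bijection, $n_s-n_s'$ does not depend on $s$. Its sum over a period is $Na=0$. So $n_s=n'_s$, which gives the last claim. ∎

**Lemma 5.** *The cost is cyclic Monge for $p\ge1$ on the circle. It is also cyclic Monge whenever $-w$ obeys (2), and hence for $p<0$ in both geometries.*

*Proof.* In the first case take $c(i,j)=|r_i-b_j|^p$; then (6) follows from convexity.

In the second case extend $w$ periodically in each argument, and set $c(i,j)=w(r_i,b_j)+\Lambda q(i,j)$ with
$$q(i,j)=\#\{(s,t):s\ge i,\ t\le j,\ b_t>r_s+1\}+\#\{(s,t):s\le i,\ t\ge j,\ b_t<r_s\}.$$
The array $q$ is finite and periodic, and it diverges with $|i-j|$. It vanishes exactly on the band $r_i<b_j<r_i+1$. Each edge has one lift in this band, so the minimum of $c$ over the lifts is $w$.

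If all four entries in (6) lie in the band, then $r_i<r_{i+1}<b_j<b_{j+1}<r_i+1$. The edges $r_ib_j$ and $r_{i+1}b_{j+1}$ cross, and (2) for $-w$ gives (6). Otherwise $b_{j+1}>r_i+1$ or $b_j<r_{i+1}$, and the mixed difference of $q$ is at least $1$. So (6) holds everywhere when $\Lambda$ is large. ∎

*Proof of Proposition III.2.* Every matching has a lift with the same cost, so Lemma 4 gives $A^*\ge S(k)$. The shift by $k$ attains this bound.

Measured with $c\ge w$, the spirals cost $2S(k)+\alpha$ and $2S(k)+\beta$. The criss-cross cycle with index $s$ costs $2S(k)+\sum_{i=1}^ND_i-D_s$. It remains to prove the lower bound in (7).

Split a tour into two matchings, and lift them to $\mu_1,\mu_2$ with the same costs. If one of the shifts differs from $k$, then Lemma 4 and the convexity of $S$ bound the cost below by $2S(k)+\min\{\alpha,\beta\}$.

Suppose now that both shifts equal $k$. If $n_s(\mu_1)+n_s(\mu_2)$ vanished at two indices $s<s'<s+N$, both matchings would map $(s,s']$ onto $(s+k,s'+k]$. The tour would then be disconnected. So this sum vanishes at most once per period, and Lemma 4 bounds the cost below by $2S(k)+\sum_iD_i-\max_iD_i$. ∎

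For $p<0$ the value $\min S=A^*$ does not depend on $\Lambda$. For large $\Lambda$, then, $k$ is simply the best shift with $r_i<b_{i+k}<r_i+1$ for all $i$. In both cases bisection finds $k$ in time $O(N\log N)$, and the $N+2$ tours can be compared in time $O(N)$. By Lemma 5 the same procedure finds the *longest* alternating tour for any cost obeying (2).

## IV. Evaluation of the cost

### A. The cost of one height

**Proposition IV.1.** *Under (2), the value $T(V)$ for $m$ blocks can be computed in $O(m^5)$ operations. An optimal tour can therefore be found in $O(N^5)$ operations. If the order of the colours is uniformly random, as it is for independent points with a common atomless law, the average number of operations is $O(N^3)$.*

The hypothesis is that of the $O(N^6)$ algorithm in [6], so the improvement also covers points in convex position in the plane. As in [6], we identify an exponentially large family that contains an optimum and can be searched efficiently.

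Orient the cycle so that each block is entered at its red point and left at its blue point. Number the blocks $1,\dots,m$ in cyclic order. We define *folded* paths through an interval of blocks recursively. A single block is a folded path. A path through a longer interval is folded if it visits two or more consecutive subintervals in increasing or decreasing order, each by a folded path, and *at least one of these subintervals is a single block*. This last condition is what gives the exponent $5$.

**Lemma 6.** *Some optimal cycle starts at block $m$, visits consecutive subintervals of $[1,m-1]$ in increasing or decreasing order, each by a folded path, and returns to block $m$.*

*Proof.* The family described does not depend on $w$, so we may assume that (2) is strict. Let $\Gamma$ be an optimal cycle.

Suppose that two links cross. Exchanging them lowers the cost and splits $\Gamma$ into two cycles. By Lemma 2 and optimality these cycles cannot interleave, so they occupy complementary arcs. Call the arc not containing block $m$ a *loop*. A loop is visited consecutively by $\Gamma$, and the two links leaving it cross.

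Two loops $I,I'$ are nested or disjoint. Otherwise $X=I\setminus I'$, $Y=I\cap I'$, $Z=I'\setminus I$ and the remainder $W$ would be four nonempty arcs. The cycle would visit them in this cyclic order or its reverse. The links leaving $I$ would join $W$ to $X$ and $Y$ to $Z$, and these do not cross.

Let $J$ be a loop or the interval $[1,m-1]$, with at least two blocks. Its *pieces* are the maximal loops properly contained in $J$, the remaining single blocks of $J$, and the complement of $J$. There are at least three pieces, and each is an arc visited consecutively.

Consider two links that join four distinct pieces. If they crossed, they would define a loop properly contained in $J$ and made of at least two pieces, against maximality. The cycle induced on the pieces thus has no crossings, so it visits them in cyclic order, say clockwise.

The two links at a piece cross exactly when its exit comes before its entrance in the clockwise direction. This cannot happen at every piece. If it did, consider the entrances and exits alone, and add an auxiliary edge between the two in each piece. Together with the links between pieces, these edges form a Hamiltonian cycle with crossings.

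Ignoring colours, any crossing in a Hamiltonian cycle can be removed by a path reversal that lowers the cost. The cycle following the cyclic order is therefore strictly cheaper [11]. It contains the same auxiliary edges, and its other edges join the exit of each piece to the entrance of the preceding one. Visiting the pieces anticlockwise, each by the same path as before, would thus improve $\Gamma$.

If $J$ is a loop, the two links at its complement cross. Some piece inside $J$ is then not a loop, so it is a single block. By induction on size, every loop is visited by a folded path. Taking $J=[1,m-1]$ completes the proof; the cases $m\le2$ are immediate. ∎

*Proof of Proposition IV.1.* Let $a(t,s)$ be the cost of the link from block $t$ to block $s$. Write $\langle i,j\rangle$ for the interval of blocks with ends $i$ and $j$, in either order. We use three tables.

- $\Phi(\langle i,j\rangle;s,t)$ is the least cost of a folded path through $\langle i,j\rangle$ from block $s$ to block $t$.
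- $P(i,z;s)$ is the least cost of a path that starts at $s$ and covers $\langle i,z\rangle$ by folded paths on consecutive subintervals. These are taken in the direction from $i$ to $z$, and the last is the single block $z$.
- $Q(i,z;t)$ is defined in the same way for paths run backwards, which start with the single block $z$ and end at $t$.

Cutting a folded path at one of its single-block subintervals gives
$$\Phi(\langle i,j\rangle;s,t)=\min_{z\in\langle i,j\rangle}\min\{P(i,z;s)+Q(j,z;t),\ P(j,z;s)+Q(i,z;t)\}.\tag{8}$$
We have $P(z,z;z)=Q(z,z;z)=0$, and impossible entries are $+\infty$. For $i\ne z$ put $\epsilon=\mathrm{sign}(z-i)$. Removing the subinterval that contains $i$ gives
$$\begin{aligned}P(i,z;s)&=\min_{k,t}\,[\Phi(\langle i,k\rangle;s,t)+\hat P(k+\epsilon,z;t)],\\ Q(i,z;t)&=\min_{k,s}\,[\hat Q(k+\epsilon,z;s)+\Phi(\langle i,k\rangle;s,t)],\end{aligned}\tag{9}$$
where $k\in\langle i,z-\epsilon\rangle$ and
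$$\hat P(k,z;t)=\min_s\,[a(t,s)+P(k,z;s)],\qquad\hat Q(k,z;s)=\min_t\,[Q(k,z;t)+a(t,s)].$$
Let block $0$ be a copy of block $m$. Lemma 6 gives
$$T(V)=\min\{\hat P(1,m;m),\ \hat P(m-1,0;0)\}.$$

We fill the tables in order of increasing interval length. There are $O(m^4)$ entries in (8), each taking $O(m)$ operations. There are $O(m^3)$ other entries, each taking $O(m^2)$ operations. The total is $O(m^5)$.

By Proposition III.1 an optimal tour is obtained in $O(N^3+\sum_Hm_H^5)$ operations, where $N^3$ covers any merging required by Lemma 2. Since $\sum_Hm_H=2N$, this is $O(N^5)$.

For the average, note that $\sum_Hm_H^5$ counts ordered quintuples of gaps of equal height. Let $u_t=4^{-t}\binom{2t}{t}$, with generating function $(1-x)^{-1/2}$. Five gaps with cyclic separations $2t_1,\dots,2t_5$ have equal heights with probability $u_{t_1}\cdots u_{t_5}/u_N$. Hence
$$\overline{\sum_Hm_H^5}\le2N\cdot4!\cdot\frac{[x^N](1-x)^{-5/2}}{u_N}=16N(2N+1)(2N+3).\qquad∎$$

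### B. The average excess on the circle for $p=2$

**Proposition IV.2.** *For independent uniform points on the circle and $p=2$,*
$$\overline{\Delta_N}=\frac{N+3}{2(N+1)^2}+O(e^{-\sqrt N/3}).\tag{10}$$
*Moreover $N\Delta_N$ converges in law to the uniform distribution on $[0,1]$.*

*Proof.* Start the labelling of each colour at a tagged point. The red spacings $x_i$ and the blue spacings $y_i$ then form two independent uniform points of the simplex. They are independent of the relative rotation $\theta$ of the two colours, which is uniform. We have $D(i,j)=2x_iy_j$.

As a function of $\theta$, each difference $S(k+1)-S(k)$ is affine with slope $2$. The shift $k$ is optimal when this difference lies in $[0,\Sigma_k]$, where $\Sigma_k=2\sum_ix_iy_{i+k}$. One period of $\theta$ corresponds to $N$ consecutive values of $k$.

The law of $y$ is invariant under cyclic shifts. So (7) gives, for every bounded $\psi$,
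$$\overline{\psi(\Delta_N)}=\frac N2\,\overline{\int_0^\Sigma\psi\big(\min\{\alpha,\Sigma-\alpha,\Sigma-D_{\max}\}\big)\,d\alpha},\tag{11}$$
with $\Sigma=2\sum_ix_iy_i$ and $D_{\max}=2\max_ix_iy_i$. In particular,
$$\overline{\Delta_N}=\frac N8\Big[\,\overline{\Sigma^2}-\overline{(2D_{\max}-\Sigma)_+^2}\,\Big].$$
From $\overline{x_i^2}=2\,\overline{x_ix_j}=2/[N(N+1)]$ for $i\ne j$, we get
$$\overline\Sigma=\frac2N,\qquad\overline{\Sigma^2}=\frac{4(N+3)}{N(N+1)^2}.$$

Write $x$ and $y$ as normalized vectors of independent unit exponentials $\xi_i$ and $\eta_i$. The event $2D_{\max}>\Sigma$ requires either $\sum_i\xi_i\eta_i<N/2$ or $\max_i\xi_i\eta_i>N/4$. The first has probability exponentially small in $N$, and the second has probability at most $2Ne^{-\sqrt N/2}$. Since $2D_{\max}-\Sigma\le2$, Eq. (10) follows.

Finally, $N\Sigma\to2$ in mean square. By (11), $N\Delta_N$ converges in law to $\min\{U,2-U\}$ with $U$ uniform on $[0,2]$. ∎

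On the interval the criss-cross cycle gives $\Delta_N=2\sum_{i<N}(r_{i+1}-r_i)(b_{i+1}-b_i)$, with mean $2(N-1)/(N+1)^2$. For large $N$, closing the interval thus divides the average excess by four.

## V. Asymptotic analysis for the excess cost

**Proposition V.1.** *Let $0<p<1$, and let the points be independent and uniform on the interval or on the circle. There is a constant $\gamma_p\in(0,\infty)$, the same in both cases, such that*
$$\overline{\big|N^{p-1}\Delta_N-\gamma_p\big|}\longrightarrow0 .\tag{12}$$

The upper bound of [8] therefore has the right order for every $0<p<1$, and the excess is self-averaging. For $p<1/2$, both $N^{p-1}E^*$ and $N^{p-1}A^*$ converge to constants on the interval [8], so (12) shows that the assignment bound is *not* saturated. For $p>1/2$, both costs are of order $\sqrt N$ and have random limits [8], and (12) determines their much smaller difference.

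We show that the excess is a sum of local terms, in the spirit of the stabilization method [17]. For a block system put $\Delta(V)=T(V)-A(V)\ge0$. By (4) and (5),
$$\Delta_N=\sum_H\Delta(V_H).\tag{13}$$

**Lemma 7.** *Two cycles of links and blocks, containing points $x$ and $y$ respectively, can be merged at an extra cost of at most $2w(x,y)$. Consequently $\Delta(V)\le2\sum_g\ell_g^p$, where $\ell_g$ is the length of the gap $g$ of $V$. Any one gap may be omitted from the sum.*

*Proof.* Exchange the links $xx'$ and $yy'$, and recall that $w$ is a metric. If $x$ and $y$ have the same colour, each link gains at most $w(x,y)$. Otherwise the new links are $xy$ and $x'y'$, and $w(x',y')\le w(x',x)+w(x,y)+w(y,y')$.

For the second claim, start from an optimal matching and merge across each gap whose ends lie in different cycles. All gaps but one suffice to connect the blocks. ∎

On the interval we always omit the outer gap.

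Fix $K>1$ with $(2-2^p)K^p>4$. A *cluster* of $V$ is a set $C$ consisting of the end points of consecutive gaps of $V$, excluding the outer gap, such that:

- $C$ is balanced;
- every other point of $V$ is at distance greater than $K\delta$ from $C$, where $\delta$ is the length of the segment spanned by $C$.

Two clusters are nested or disjoint, since a partial overlap would give both $\delta'>K\delta$ and $\delta>K\delta'$.

The first and last points of a cluster have opposite colours. Pairing them makes $C$ a block system. If $C\ne V$, the two points adjacent to $C$ also have opposite colours, and pairing them makes $V\setminus C$ a block system. Each gap of $V$ is a gap of exactly one of the two systems.

**Lemma 8.** *If $C$ is a cluster of $V$, then $\Delta(V)=\Delta(C)+\Delta(V\setminus C)$, where $\Delta(\emptyset)=0$.*

*Proof.* Links leaving $C$ are of two kinds, according to the colour of their end in $C$. The two kinds are equally numerous because $C$ is balanced. Take one of each, with lengths $x,y>K\delta$. Exchanging them lowers the cost by at least
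$$x^p+y^p-(x+y+\delta)^p-\delta^p\ge\big[(2-2^p)K^p-2\big]\delta^p>2\delta^p.\tag{14}$$
Here we used that $x^p+y^p-(x+y)^p$ increases in both variables. So no link of an optimal matching leaves $C$, and $A(V)=A(C)+A(V\setminus C)$.

We claim that no link of an optimal cycle $\Gamma$ for $T(V)$ leaves $C$ either. Otherwise take any link $e$ along which $\Gamma$ exits $C$ and any link $f$ along which it enters $C$. Let $\Pi$ be the part of $\Gamma$ after $e$ and before $f$. Exchanging $e$ and $f$ saves more than $2\delta^p$ and produces two cycles. One runs through $\Pi$, and the other meets $C$.

If $\Pi$ meets $C$, Lemma 7 merges the two cycles at a cost of at most $2\delta^p$. If they interleave, Lemma 2 merges them at no cost. Both cases contradict optimality. Hence $\Pi$ is an arc of whole blocks, disjoint from $C$. In particular $f$ is the first return to $C$ after $e$. As $f$ was arbitrary, $e$ and $f$ are the only links leaving $C$.

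Removing $C$ and $\Pi$ leaves two arcs. Each consists of a point adjacent to $C$ and some whole blocks, so it has an odd number of points. No link joins these arcs to $C$ or to $\Pi$. Some link $e'$ must therefore join them to each other, and $e'$ crosses $e$.

Exchange $e$ and $e'$. This does not raise the cost, and it produces two cycles. One contains $f$, and the other contains a new link exiting $C$. Exchanging these two links merges the cycles and lowers the cost by (14). This contradiction proves the claim.

The links of $\Gamma$ thus split into a matching of $C$ and a matching of $V\setminus C$, and both are linking. Conversely, the union of linking matchings of $C$ and of $V\setminus C$ is linking for $V$. The only new arcs to check run from a gap of $C$ to a gap outside $C$. Such an arc contains an odd number of points of $C$, so a link leaves it. By (3), $T(V)=T(C)+T(V\setminus C)$. ∎

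Now multiply all lengths by $2N$. Around a typical gap, the instance approaches the *infinite model*: a doubly infinite sequence of independent unit exponential spacings with independent fair colours. A cluster of a gap $g$ means a cluster containing $g$ in the set $V_H$, where $H$ is the height of $g$.

**Lemma 9.** *In the infinite model, a given gap almost surely has a cluster.*

*Proof.* Index the gaps at its height by $k\in\mathbb Z$, with the given gap at $k=0$. Pair each with the excursion that follows it. These pairs are independent and identically distributed. Each excursion goes up or down with probability $1/2$, independently of its length $X_k$. The first return time of a simple random walk exceeds $2t$ with probability $u_t$, so $\Pr[X_k>x]\asymp x^{-1/2}$.

By this tail bound, the total length of the pairs with $|k|\le2n$ is $O(n^2)$ in probability. Choose $M$ so that, for every $n$, it is at most $Mn^2$ with probability at least $1/2$.

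For $i\in(n,2n]$ and $j\in[-2n,-n)$, consider the event that:

- $X_i$ and $X_j$ both exceed $KMn^2$;
- these two excursions go in the same direction;
- all other excursions and all gaps with $|k|\le2n$ have total length at most $Mn^2$.

On this event the gaps between the two long excursions form a cluster. These $n^2$ events are disjoint, and each has probability at least $c/n^2$ for some $c>0$. Their union $B_n$ therefore has probability at least $c$.

Hence infinitely many $B_n$ occur with probability at least $c$. This event is unchanged by finite permutations of the pairs, so the Hewitt–Savage law gives it probability one. ∎

*Proof of Proposition V.1.* Fix $R>0$, in rescaled units. If a gap $g$ has a cluster of length at most $R$, let $C$ be the largest one and $m(C)$ its number of gaps. Set $\varphi_R(g)=\Delta(C)/m(C)$ and $\chi_R(g)=0$. If it has no such cluster, set $\varphi_R(g)=0$ and $\chi_R(g)=\ell_g^p$.

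At each height these largest clusters are disjoint, and each remains a cluster when the others are removed. Remove them one at a time with Lemma 8, and bound the excess of the remainder with Lemma 7. Then (13) gives
$$0\le(2N)^p\Delta_N-\sum_g\varphi_R(g)\le2\sum_g\chi_R(g).\tag{15}$$

By Lemma 7, $0\le\varphi_R\le2R^p$. Both $\varphi_R(g)$ and $\chi_R(g)$ depend only on the points within distance $(K+1)R$ of $g$.

The spacings of a uniform sample are normalized independent exponentials. The colours are independent of them and are drawn without replacement. Thus any fixed number of spacings and colours around one, or two, uniformly chosen gaps converge in total variation to those of one, or two independent, infinite models.

Let $a_R$ and $e_R$ be the means of $\varphi_R$ and $\chi_R$ in the infinite model. Convergence of the first two moments gives $(2N)^{-1}\sum_g\varphi_R(g)\to a_R$ in mean square. The variables $\ell_g^p$ are uniformly integrable, because $\overline{\ell_g}\le1$ and $p<1$. So the mean of $(2N)^{-1}\sum_g\chi_R(g)$ tends to $e_R$. By (15),
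$$\limsup_{N\to\infty}\overline{\big|(2N)^{p-1}\Delta_N-a_R\big|}\le2e_R .$$
Lemma 9 and dominated convergence give $e_R\to0$ as $R\to\infty$. Hence $a_R$ converges to a finite limit $a$, and (12) holds with $\gamma_p=2^{1-p}a$. The left inequality in (15) also gives $a\ge a_R$ for every $R$.

It remains to show that some $a_R$ is positive. Consider four consecutive points coloured blue, red, blue, red, with spacings $\ell_1,\eta,\ell_2$. With positive probability, $\ell_1$ and $\ell_2$ are close to $1$, $\eta$ is small, and the two neighbouring excursions are long enough for these points to form a cluster $C$. Its only linking matching costs $\ell_1^p+\ell_2^p$. The other matching costs $\eta^p+(\ell_1+\eta+\ell_2)^p$, which is smaller because $2^p<2$.

So $\Delta(C)>0$. By Lemma 8 every cluster containing $C$ also has positive excess. Therefore $a_3>0$. ∎

## VI. Conclusion and perspectives

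Together with [1], these results solve the one-dimensional bipartite TSP for every real exponent, on the interval and on the circle. For $p\ge1$ and for $p<0$ the optimum is a spiral or a criss-cross cycle. For $0<p<1$ it is assembled from independent problems, one for each height, and each is solved by the recursion (8)–(9). The same splitting makes the excess over twice the assignment a sum of local terms. The excess is therefore self-averaging even when the two costs are not.

Two questions remain open. We have obtained $\gamma_p$ as a limit of local averages, but not in closed form. We also do not know whether the exponent $5$ in Proposition IV.1 can be lowered. By (5), any faster solution for a single block system would carry over to the full problem.

## Appendix: A case with $N=3$

Label six points $1,\dots,6$ from left to right, with $1,2,5$ red and $3,4,6$ blue. The gaps that follow them have heights $1,2,1,0,1,0$.

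Height $2$ has one block and contributes the link $23$. Height $0$ has the blocks $14$ and $56$, which force the links $45$ and $16$. Height $1$ has the blocks $23$, $45$ and $16$, which can be joined into a cycle in two ways. For $0<p<1$, Eq. (5) gives
$$E^*=w_{23}+w_{45}+w_{16}+\min\{w_{13}+w_{24}+w_{56},\ w_{14}+w_{26}+w_{35}\}.$$

Both choices occur. Near the positions $(0,0,0,1,1,1)$ the two terms are close to $1$ and $3$. Near $(0,0,\frac12,\frac12,\frac12,1)$ they are close to $3\cdot2^{-p}$ and $1+2^{-p}$, and the second is smaller. For concave costs, then, the order of the points does not determine the optimal tour.
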